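\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exampl}[thm]{Example}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Short Proofs of Two Existence Theorems for Perfect Limited Magnitude Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan, Chen, Feng and Ge recently gave a criterion for the existence of perfect $B[0,6](q)$ splitter sets with $q$ prime. They also constructed infinite families of perfect $(k_2,k_1)$-limited magnitude cyclic $b$-burst correcting codes for $k_1+k_2\le4$ and all $b\ge2$. We give short proofs of both theorems. The first proof uses only the definition of a splitter set and elementary facts about cyclic groups. It shows that three of the five conditions in the criterion suffice, and that one of the other two lacks an inequality, without which the criterion fails at $q=541$. The second proof treats all eight pairs $(k_2,k_1)$ by one packing argument. It also applies to every other pair once $b$ is large.
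\end{abstract}

\section{Introduction}
A cell of a multilevel flash memory holds one of several charge levels, and a typical fault moves it only a few levels up or down. Limited magnitude error correcting codes \cite{cassuto,klove} are designed for such faults. A word is a vector in $\mathbb{Z}^n$, and an error adds to a coordinate an element of $[-k_1,k_2]^*=\{-k_1,\ldots,k_2\}\setminus\{0\}$. We assume $0\le k_1\le k_2$ and $k_2\ge1$. A code is a sublattice of $\mathbb{Z}^n$. It is \emph{perfect} for a given error ball if the translates of the ball by the codewords partition $\mathbb{Z}^n$.

For a single error and a prime $q$, perfect codes of index $q$ correspond to \emph{perfect $B[-k_1,k_2](q)$ splitter sets}. These are the sets $S\subset\mathbb{Z}_q^\times$ such that each element of $\mathbb{Z}_q^\times$ is uniquely of the form $\lambda x$ with $\lambda\in[-k_1,k_2]^*$ and $x\in S$.

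We reprove the two main theorems on perfect codes of Yuan, Chen, Feng and Ge \cite{ycfg}. The two proofs are independent, and neither uses a result of \cite{ycfg}. The statements are as follows.

\subsection{Perfect $B[0,6](q)$ splitter sets}
Write $v_p(a_1,\ldots,a_k)$ for the least $p$-adic valuation of the integers $a_1,\ldots,a_k$, where $v_p(0)=\infty$.

\begin{thm}\label{thm:06}
Let $q\equiv1\pmod 6$ be a prime with primitive root $g$. Let $\alpha,\beta,\gamma$ be the indices of $2,3,5$ to the base $g$, and put $\delta=\gamma-2\alpha-\beta$ and $\delta'=\alpha+\gamma-\beta$. A perfect $B[0,6](q)$ splitter set exists if and only if at least one of the following holds:
\begin{enumerate}
\item $v_2(\beta)<v_2(q-1,\delta)$ and $v_3(\alpha)<v_3(q-1,\delta,\beta)$;
\item $v_2(\gamma)<v_2(q-1,\delta')$ and $v_3(\alpha)<v_3(q-1,\delta',\gamma)$;
\item $v_2(\alpha+\beta)<v_2(q-1,\delta)$, $v_3(\alpha)<v_3(q-1,\delta,\alpha+\beta)$ and $v_2(\beta)<v_2(\alpha)$;
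\item $v_3(\alpha)<v_3(q-1,\delta)$ and $v_2(\beta)<v_2(q-1,\delta,\alpha)$;
\item $v_2(\alpha)<v_2(q-1,\gamma-3\alpha,\beta)$ and $v_3(\beta)<v_3(q-1,\gamma-3\alpha,2\alpha+\beta)$.
\end{enumerate}
Moreover, 3) implies 4) and 5) implies 2), so conditions 3) and 5) may be deleted.
\end{thm}

This is \cite[Theorem I.5]{ycfg} with one correction: the last inequality in 3) is missing there. Without it the statement is false, as Example~\ref{ex:541} shows.

The proof in \cite{ycfg} combines the Coven--Meyerowitz theorem \cite{cm} and a theorem of de Bruijn \cite{debruijn} with a long analysis of the indices modulo $2^\lambda3^\mu$. We only ask which elements of a splitter set can cover $10$, $12$, $15$ and $30$. This way of forcing cosets into a splitter set is not new. Ye, Zhang, Zhang and Ge \cite{ye} used it for $B[0,4]$, $B[-2,4]$ and $B[-4,4]$ sets. Our argument is closest to P.~Yuan's description of $B[-1,5]$ sets \cite[Theorem 4.1]{pyuan}, which also advances by powers of $8$. The related tilings by the exponent vectors of $1,\ldots,6$ are studied in \cite{ccp}.

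\subsection{Perfect limited magnitude burst correcting codes}
The error ball $\mathcal{E}^\circ(n,b,k_2,k_1)$ consists of the vectors in $[-k_1,k_2]^n$ supported on $b$ cyclically consecutive positions. Wei and Schwartz \cite{ws} found perfect codes for this ball when $k_2=1$ and $b\in\{2,3\}$, adapting the character sum method of Abdel-Ghaffar, McEliece, Odlyzko and van Tilborg \cite{amot}.

\begin{thm}\label{thm:burst}
Let $s=k_1+k_2$, $b\ge2$ and $m=s(s+1)^{b-1}$. Assume that $s\le4$, or that $b$ is sufficiently large in terms of $k_1$ and $k_2$. Then for infinitely many primes $q\equiv1+bm\pmod{2bm}$ there is a perfect $(k_2,k_1)$-limited magnitude cyclic $b$-burst correcting code of length $n=(q-1)/m$.
\end{thm}

The case $s\le4$ contains the eight existence theorems for $k_1+k_2\le4$ in \cite[Section VIII]{ycfg}, including their congruences on $q$. For other pairs, \cite{ycfg} gives explicit sufficient conditions, which include an arithmetic hypothesis on a prime factor of $bm$. Our statement for large $b$ needs no such hypothesis, though we do not compute a threshold.

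From \cite{ycfg} we keep the plan of developing a short sequence by a cyclotomic class and reducing to a packing problem. We also keep the idea, used there for $(4,0)$ and $(3,1)$, of basing the packing on a subgroup of prime index. Three steps become simpler.
\begin{itemize}
\item One application of Weil's bound along a line replaces the recursive choice of the sequence.
\item The length of the initial sequence is left free, so any odd prime can serve as the index. A union bound then replaces the construction of primes with prescribed cyclotomic labels.
\item One packing lemma replaces the eight separate packings.
\end{itemize}

\section{Preliminaries}
\subsection{Group splitting}
Rational numbers are read modulo $q$, and $G=\mathbb{Z}_q^\times$. A perfect $B[0,6](q)$ set $S$ obeys two rules, which restate its definition.
\begin{itemize}
\item[(P)] If $x\in S$ and $a,a'\in[1,6]$ are distinct, then $(a/a')x\notin S$.
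\item[(C)] For each $x\in G$, one of $x,x/2,\ldots,x/6$ lies in $S$.
\end{itemize}
Every multiple $xS$ with $x\in G$ is again a perfect $B[0,6](q)$ set.

The subgroup $K=\langle g^{e_1},\ldots,g^{e_k}\rangle$ has index $I=\gcd(q-1,e_1,\ldots,e_k)$ in $G$, and $g^e$ has order $I/\gcd(I,e)$ modulo $K$. Hence, for a prime $p$,
\begin{equation}\label{eq:order}
p\text{ divides the order of }g^e\text{ modulo }K\iff v_p(e)<v_p(q-1,e_1,\ldots,e_k).
\end{equation}

\subsection{Number theoretic tools}
The next two classical results are needed only in Section~\ref{sec:burst}.

\begin{thm}[Weil, see {\cite[Theorem 5.41]{ln}}]\label{thm:weil}
Let $\chi$ be a multiplicative character of $\mathbb{F}_q$ of order $r>1$. Let $F\in\mathbb{F}_q[X]$ be monic and nonconstant, not an $r$th power, and with $N$ distinct roots in its splitting field. Then $|\sum_{\tau\in\mathbb{F}_q}\chi(F(\tau))|\le(N-1)\sqrt q$.
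\end{thm}

\begin{thm}[see {\cite[Chapter VII, \S13]{neukirch}}]\label{thm:density}
The primes that split completely in a Galois extension of $\mathbb{Q}$ of degree $d$ have Dirichlet density $1/d$.
\end{thm}

\section{Perfect $B[0,6](q)$ splitter sets}
In this section we prove Theorem~\ref{thm:06}. For a perfect $B[0,6](q)$ set $S$ and $w\in\{10,12\}$, put $X_w=\{x\in S:wx\in S\}$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $x\in S\setminus X_{10}$, then $10x/3\in S$. If $x\in S\setminus X_{12}$, then $12x/5\in S$.
\item $X_{10}$ is a union of cosets of $\langle12/5,9\rangle$, and $X_{12}$ is a union of cosets of $\langle10/3,25\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) By (C), $S$ meets $x\{10,5,\frac{10}3,\frac52,2,\frac53\}$ and $x\{12,6,4,3,\frac{12}5,2\}$. By (P), only $10x$ and $10x/3$ are possible in the first set, and only $12x$ and $12x/5$ in the second.

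2) The two subgroups are $\langle\frac{12}5,\frac{15}4\rangle$ and $\langle\frac{10}3,\frac{15}2\rangle$. Since $G$ is finite, it suffices to show that each $X_w$ is closed under multiplication by the two generators. After scaling $S$, we may take the given element of $X_w$ to be $1$.

Let $1,10\in S$. By (P), $S$ contains none of
\[
3,\quad 5,\quad \tfrac52,\quad \tfrac{15}2=\tfrac34\cdot10,\quad 8=\tfrac45\cdot10,\quad 12=\tfrac65\cdot10,\quad \tfrac{25}2=\tfrac54\cdot10,\quad 15=\tfrac32\cdot10.
\]
So $\frac{12}5\in S$ by 1), and $\frac{15}4\in S$ by (C) applied to $15$. Their products with $\frac{10}3$ are $8$ and $\frac{25}2$, which are not in $S$. By 1), both lie in $X_{10}$.

Let $1,12\in S$. By (P), $S$ contains none of
\[
5,\quad 6,\quad 8=\tfrac23\cdot12,\quad 10=\tfrac56\cdot12,\quad 15=\tfrac54\cdot12,\quad 18=\tfrac32\cdot12,\quad 30=\tfrac52\cdot12.
\]
So $\frac{10}3\in S$ by 1), and $\frac{15}2\in S$ by (C) applied to $30$. Their products with $\frac{12}5$ are $8$ and $18$, which are not in $S$. By 1), both lie in $X_{12}$.
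\end{proof}

The lemma leads to the following three cases. In each of them we put $K=\langle\rho,y^p\rangle$ and $K'=\langle\rho,y\rangle$.
\[
\begin{array}{c|ccccc|c}
 &\rho&y&p&z&p'&K\\\hline
\text{(a)}&12/5&3&2&2&3&\langle12/5,9\rangle\\
\text{(b)}&10/3&5&2&2&3&\langle10/3,25\rangle\\
\text{(c)}&12/5&2&3&3&2&\langle12/5,8\rangle
\end{array}
\]

\begin{prop}\label{prop:subgroups}
A perfect $B[0,6](q)$ set exists if and only if, in at least one of the cases (a), (b), (c), we have $y\notin K$ and $p'$ divides the order of $z$ modulo $K'$.
\end{prop}
\begin{proof}
\emph{Sufficiency.} Put $D=\{1,y,\ldots,y^{p-1}\}$ and $D'=\{1,z,\ldots,z^{p'-1}\}$. As $y\notin K$, the set $D$ is a transversal of $K$ in $K'$. Multiplication by $z$ permutes $G/K'$ in cycles whose length is a multiple of $p'$. Let $T$ contain one element from every $p'$th coset along each cycle, and put $S=TK$. Then the six sets $dd'S$ with $d\in D$, $d'\in D'$ partition $G$. The products $dd'$ are $1,2,3,4,6,12$ in cases (a) and (c), and $1,2,4,5,10,20$ in case (b). Since $\rho S=S$, the six sets are $S,2S,\ldots,6S$.

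\emph{Necessity.} Let $S$ be a perfect $B[0,6](q)$ set. Suppose first that $X_{10}=X_{12}=\varnothing$, and use case (c). By Lemma~\ref{lem:local}, $S$ is invariant under $\langle\frac{12}5,\frac{10}3\rangle=K$, so $2\notin K$ by (P). The set $U=S\cup2S\cup4S$ is $K'$-invariant, and $3U=3S\cup6S\cup5S$ is its complement. Multiplication by $3$ thus exchanges $U$ and its complement, so no odd power of $3$ lies in $K'$.

Suppose next that $X_w\ne\varnothing$. Use case (a) if $w=10$ and case (b) if $w=12$; in both, $w=8y/\rho$. The set $S_0=\{x:xK\subset S\}$ contains $X_w$ by Lemma~\ref{lem:local}. In particular it is nonempty, so $y\notin K$ by (P).

Let $x\in S_0$. The coset $xK$ is contained in $X_w$ or disjoint from it. Accordingly $wx\in S_0$ or, by Lemma~\ref{lem:local}, $wx/y\in S_0$. Either way $S_0$ meets $8xK'$, and by induction it meets $8^jxK'$ for all $j\ge0$. If the order of $2$ modulo $K'$ were prime to $3$, one of these cosets would be $2xK'=2xK\cup(2x/y)K$. Then $2x$ or $2x/y$ would lie in $S$ together with $x$, contrary to (P).
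\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:06}]
We have $12/5=g^{-\delta}$ and $10/3=g^{\delta'}$. The order of $y$ modulo $K$ is $1$ or $p$, and $\ind_g(y)\ne0$. So by \eqref{eq:order}, the two requirements of Proposition~\ref{prop:subgroups} read
\[
v_p(\ind_g y)<v_p(q-1,\ind_g\rho),\qquad v_{p'}(\ind_g z)<v_{p'}(q-1,\ind_g\rho,\ind_g y).
\]
In cases (a), (b), (c) these are exactly conditions 1), 2), 4).

Under 3) we have $v_2(\alpha+\beta)=v_2(\beta)$, which gives 4). Under 5) we have $v_2(\gamma)=v_2(\alpha)$ and $v_3(\alpha)=v_3(\beta)<v_3(\gamma)$. Also, each of the three terms of $\delta'=(\gamma-3\alpha)+6\alpha-(2\alpha+\beta)$ has larger $2$-adic and $3$-adic valuation than $\alpha$. This gives 2).
\end{proof}

The inequality added to 3) is exactly what is needed. Indeed, the $3$-adic part of 3) forces $v_3(\alpha)=v_3(\beta)=v_3(\gamma)$, which excludes 1) and 2), and 4) requires $v_2(\beta)<v_2(\alpha)$.

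\begin{exampl}\label{ex:541}
Let $q=541$ and $g=2$. Then $\alpha=1$, $\beta=104$, $\gamma=496$, so $\alpha+\beta=105$ and $\delta=390$. The first two inequalities of 3) hold, and \cite[Theorem I.5]{ycfg} predicts a perfect $B[0,6](541)$ set $S$.

The following check, which does not use Theorem~\ref{thm:06}, shows that there is none. The indices of $1,\ldots,6$ are $0,1,0,2,0,1$ modulo $4$. For the three nontrivial characters $\chi$ with $\chi^4=1$, the sum $\chi(1)+\cdots+\chi(6)$ is therefore $2$ or $2\pm2i$. Its product with $\sum_{x\in S}\chi(x)$ is $\sum_{x\in G}\chi(x)=0$, so $\sum_{x\in S}\chi(x)=0$. Hence $S$ is equally distributed among the four cosets of the fourth powers. This is impossible, as $|S|=90$.
\end{exampl}

\section{Perfect limited magnitude burst correcting codes}\label{sec:burst}
In this section we prove Theorem~\ref{thm:burst}. Put $A=[-k_1,k_2]$ and $A^*=A\setminus\{0\}$, and call the elements of $P=A^*\times A^{b-1}$ \emph{patterns}. There are $m$ patterns, and $m$ is even. Every nonzero vector of $\mathcal{E}^\circ(n,b,k_2,k_1)$ is obtained by writing a pattern from some starting position in $\mathbb{Z}_n$.

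For $q\equiv1\pmod r$, let $C$ be the group of $r$th powers in $\mathbb{F}_q^\times$, and let $Z=\mathbb{F}_q^\times/C$ be the group of the $r$ cyclotomic classes.

\subsection{A general framework}
For the forms $X+b_i$ in one variable, the next lemma is a standard tool of design theory \cite{bp}. Restricting to a line reduces the general case to that one.

\begin{lemma}\label{lem:forms}
Fix $r\ge2$ and $N$, and let $q\equiv1\pmod r$ be a sufficiently large prime power. Let $f_1,\ldots,f_N$ be nonzero, pairwise nonproportional linear forms on $\mathbb{F}_q^L$. Then some $\mathbf{x}\in\mathbb{F}_q^L$ puts $f_1(\mathbf{x}),\ldots,f_N(\mathbf{x})$ in any prescribed cyclotomic classes.
\end{lemma}
\begin{proof}
Fewer than $q$ hyperplanes cannot cover $\mathbb{F}_q^L$. So there is $\mathbf{y}$ with all $f_i(\mathbf{y})\ne0$, and then there is $\mathbf{z}$ at which the distinct forms $f_i/f_i(\mathbf{y})$ take distinct values $b_i$. On the line $\mathbf{x}=\tau\mathbf{y}+\mathbf{z}$ we have $f_i(\mathbf{x})=f_i(\mathbf{y})(\tau+b_i)$. We therefore need $\tau$ with $\tau+b_i\in c_iC$ for certain given $c_i\ne0$. If $\chi$ is a character of order $r$, then $r^N$ times the number of such $\tau$ equals
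\[
\sum_{\tau\notin\{-b_1,\ldots,-b_N\}}\ \prod_{i=1}^N\ \sum_{j=0}^{r-1}\chi\Big(\frac{\tau+b_i}{c_i}\Big)^j.
\]
Expand the product. The constant term contributes $q-N$. By Theorem~\ref{thm:weil}, each other term contributes at most $(N-1)\sqrt q+N$ in absolute value. So the total is positive for large $q$.
\end{proof}

\begin{prop}\label{prop:framework}
Fix $L\ge b$ and put $r=Lm$. Let $q\equiv1\pmod r$ be a sufficiently large prime power of characteristic greater than $s$, and regard $P$ as a subset of $\mathbb{F}_q^b$. Suppose that there is a bijection $\phi:[0,L-1]\times P\to Z$ with
\begin{equation}\label{eq:hom}
\phi(i,\lambda\mathbf{e})=\lambda\phi(i,\mathbf{e})\qquad\text{whenever }\lambda\in\mathbb{F}_q^\times\text{ and }\mathbf{e},\lambda\mathbf{e}\in P.
\end{equation}
Then there is a perfect code for $\mathcal{E}^\circ(n,b,k_2,k_1)$ with $n=(q-1)/m$.
\end{prop}
\begin{proof}
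For large $q$ the cyclic group $C$ has more than $s^4$ generators. Choose a generator $h$ that is not of the form $a_1a_2/(a_3a_4)$ with all $a_j\in A^*$. Extend $\mathbf{x}=(x_0,\ldots,x_{L-1})$ by the rule $x_{i+L}=hx_i$ to a sequence of period $L|C|=n$. For $i\in[0,L-1]$ and $\mathbf{e}\in P$, consider the nonzero linear form
\[
f_{i,\mathbf{e}}(\mathbf{x})=e_0x_i+e_1x_{i+1}+\cdots+e_{b-1}x_{i+b-1}.
\]

Suppose that $f_{i,\mathbf{e}}$ and $f_{i',\mathbf{e}'}$ are proportional and $i<i'$. Then both involve $x_i$ and $x_{i'}$. The coefficients of these two variables lie in $A^*$ and $A^*$ for the first form, and in $hA^*$ and $A^*$ for the second. This contradicts the choice of $h$. So two of the forms are proportional only if they have the same $i$ and proportional patterns.

Apply Lemma~\ref{lem:forms} to one form from each proportionality class. By \eqref{eq:hom}, we obtain $\mathbf{x}$ with $f_{i,\mathbf{e}}(\mathbf{x})\in\phi(i,\mathbf{e})$ for all $i$ and $\mathbf{e}$.

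Define the syndrome of $\mathbf{c}\in\mathbb{Z}^n$ to be $\sum_{j=0}^{n-1}c_jx_j\in\mathbb{F}_q$. The pattern $\mathbf{e}$ written from position $i+aL$ has syndrome $h^af_{i,\mathbf{e}}(\mathbf{x})$. As $a$ runs through $[0,|C|-1]$, this runs once through the class $\phi(i,\mathbf{e})$. Since $\phi$ is a bijection, the syndrome maps the error ball bijectively onto $\mathbb{F}_q$. Its kernel is the required code.
\end{proof}

For $L=b$, this is the cyclotomic packing criterion of \cite{ycfg} in different notation. We shall take $L=\ell b$ for an odd prime $\ell$.

\subsection{The choice of primes}
\begin{lemma}\label{lem:primes}
Let $r$ be even and let $\ell$ be an odd prime factor of $r$. Let $R$ be a set of fewer than $\ell$ positive rationals, none of which is an $\ell$th power in $\mathbb{Q}$. Then there are infinitely many primes $q\equiv1+r\pmod{2r}$ modulo which no element of $R$ is an $\ell$th power.
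\end{lemma}
\begin{proof}
Let $a\in R$ and $M\in\{r,2r\}$. The abelian field $\mathbb{Q}(\zeta_M)$ contains $\zeta_\ell$, and it cannot contain the non-normal real field $\mathbb{Q}(a^{1/\ell})$. So $X^\ell-a$ has no root in it and, having prime degree, is irreducible over it. Thus $\mathbb{Q}(\zeta_M,a^{1/\ell})$ is Galois over $\mathbb{Q}$ of degree $\ell\varphi(M)$. With finitely many exceptions, $q$ splits completely in this field exactly when $q\equiv1\pmod M$ and $a$ is an $\ell$th power modulo $q$.

Apply Theorem~\ref{thm:density} with $M=r$ and $M=2r$, and subtract. The primes $q\equiv1+r\pmod{2r}$ have density $\theta=1/\varphi(r)-1/\varphi(2r)>0$, and those modulo which $a$ is an $\ell$th power have density $\theta/\ell$. Fewer than $\ell$ sets of density $\theta/\ell$ leave infinitely many of these primes uncovered.
\end{proof}

\subsection{The packing}
Group the patterns by the line of $\mathbb{Q}^b$ that they span. On each such line, choose an integer vector $\mathbf{v}$ with coprime entries, and let $V$ be the set of chosen vectors. The patterns on the line of $\mathbf{v}$ are the $\lambda\mathbf{v}$ with $\lambda$ in a set $\Lambda_{\mathbf{v}}=[-j_1,j_2]^*$. We choose the sign of $\mathbf{v}$ so that $0\le j_1\le j_2\le k_2$. Then $\sum_{\mathbf{v}}|\Lambda_{\mathbf{v}}|=m$. Also $j_1=0$ if $k_1=0$, and $j_1=j_2$ if $k_1=k_2$.

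Call $\mathbf{v}$ \emph{long} if $j_2\ge2$. Otherwise $\Lambda_{\mathbf{v}}$ is $\{\pm1\}$ or $\{1\}$. Let $t$ be the number of long $\mathbf{v}$, and $t'$ the number of $\mathbf{v}$ with $\Lambda_{\mathbf{v}}=\{\pm1\}$. Put $\varepsilon=1$ if $k_1=0$, and $\varepsilon=2$ otherwise.

\begin{lemma}\label{lem:packing}
Let $\ell$ be an odd prime, $L=\ell b$ and $r=Lm$. Let $q\equiv1+r\pmod{2r}$ be a prime, $q>2k_2^2$, such that $1,\ldots,k_2$ lie in distinct cosets of the $\ell$th powers in $\mathbb{F}_q^\times$. Suppose that
\begin{equation}\label{eq:count}
\varepsilon\ell t\le m,\qquad\text{and, if }0<k_1<k_2,\text{ also}\qquad 2k_2t+2t'\le m.
\end{equation}
Then there is a bijection $\phi$ as in Proposition~\ref{prop:framework}.
\end{lemma}
\begin{proof}
The $2\times2$ minors of two patterns have absolute value less than $q$. So patterns are proportional modulo $q$ only if they lie on the same rational line. It therefore suffices to choose $u_{i,\mathbf{v}}\in Z$, for $i\in[0,L-1]$ and $\mathbf{v}\in V$, so that the $r$ products $\lambda u_{i,\mathbf{v}}$ with $\lambda\in\Lambda_{\mathbf{v}}$ are distinct. We then put $\phi(i,\lambda\mathbf{v})=\lambda u_{i,\mathbf{v}}$.

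Let $H$ be the subgroup of index $\ell$ in $Z$. The class of $-1$ is nontrivial because $(q-1)/r$ is odd, and it lies in $H$ because $\ell$ is odd. If $k_1=0$, put $W=[1,k_2]$ and $U=H$. Otherwise put $W=[-k_2,k_2]^*$ and let $U$ be a transversal of $\{\pm1\}$ in $H$. In both cases $W$ contains every $\Lambda_{\mathbf{v}}$, and the products $wu$ with $w\in W$, $u\in U$ are distinct. Moreover, $|U|=r/(\varepsilon\ell)\ge Lt$.

First give the $Lt$ pairs $(i,\mathbf{v})$ with $\mathbf{v}$ long distinct values $u_{i,\mathbf{v}}\in U$.

Next give each of the $Lt'$ pairs with $\Lambda_{\mathbf{v}}=\{\pm1\}$ its own unused coset of $\{\pm1\}$. If $k_1=0$, there are no such pairs. If $0<k_1<k_2$, the first step has touched at most $k_2Lt$ of the $r/2$ cosets, so enough remain by \eqref{eq:count}. If $k_1=k_2$, the first step has used only whole cosets, so enough remain because $L\sum_{\mathbf{v}}|\Lambda_{\mathbf{v}}|=r$.

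By the same count, the pairs with $\Lambda_{\mathbf{v}}=\{1\}$ are exactly as many as the elements of $Z$ still unused. Match them arbitrarily.
\end{proof}

\subsection{Families with $k_1+k_2\le4$, and long bursts}
\begin{proof}[Proof of Theorem~\ref{thm:burst}]
It suffices to find an odd prime $\ell$ satisfying \eqref{eq:count}, and a set $R$ as in Lemma~\ref{lem:primes} whose elements being non-$\ell$th powers puts $1,\ldots,k_2$ in distinct cosets. Indeed, Lemma~\ref{lem:primes} with $r=\ell bm$ then gives infinitely many primes $q$, and Lemma~\ref{lem:packing} and Proposition~\ref{prop:framework} apply to all large ones. For these primes $(q-1)/(bm)$ is odd, as required.

Let $s\le4$. Take $\ell=3$ and $R=\{2\}$ if $k_2\le2$. Take $\ell=5$ and $R=\{2,3,\frac32,\frac43\}$ if $k_2\in\{3,4\}$; note that $4$ is a fifth power only if $2$ is. For $(k_2,k_1)=(1,0)$ and $(1,1)$ we have $t=0$, so \eqref{eq:count} holds.

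For the other pairs put $c=b-1$. The long vectors are the vectors $\mathbf{v}$ with coprime entries and $2\mathbf{v}\in P$, counted up to sign. They are:
\begin{itemize}
\item for $(2,2)$, the $3^c$ vectors in $\{1\}\times\{0,\pm1\}^c$;
\item for $(4,0)$, the $2\cdot3^c-2^c$ vectors in $\{1,2\}\times\{0,1,2\}^c$ with an odd entry;
\item in the other four cases, the $2^c$ vectors in $\{1\}\times\{0,1\}^c$.
\end{itemize}
When $k_1=1$, the lines with $j_1=1$ are those spanned by $\{1\}\times\{0,\pm1\}^c$, so $t'=3^c-2^c$. The quantities in \eqref{eq:count} are thus as follows.
\[
\begin{array}{c|c|c|c|c}
(k_2,k_1)&\ell&\varepsilon\ell t&2k_2t+2t'&m\\\hline
(2,0)&3&3\cdot2^c&&2\cdot3^c\\
(3,0)&5&5\cdot2^c&&3\cdot4^c\\
(4,0)&5&5(2\cdot3^c-2^c)&&4\cdot5^c\\
(2,1)&3&6\cdot2^c&2\cdot2^c+2\cdot3^c&3\cdot4^c\\
(3,1)&5&10\cdot2^c&4\cdot2^c+2\cdot3^c&4\cdot5^c\\
(2,2)&3&6\cdot3^c&&4\cdot5^c
\end{array}
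\]
The inequalities hold at $c=1$. When $c$ increases by one, $m$ is multiplied by $s+1$ and the other entries by at most $s+1$. So they hold for all $b\ge2$.

Finally, let $k_1,k_2$ be arbitrary. Fix an odd prime $\ell>k_2^2$ and let $R=\{a/a':1\le a'<a\le k_2\}$. No element of $R$ is an $\ell$th power in $\mathbb{Q}$, since its reduced numerator lies in $[2,k_2]$ and $k_2<2^\ell$. We have $t\le(\lfloor k_1/2\rfloor+\lfloor k_2/2\rfloor+1)^b$ and $t'\le(2k_1+1)^b$. As $b\to\infty$, the first bound is $o(m)$, and so is the second if $k_1<k_2$. Hence \eqref{eq:count} holds for all large $b$.
\end{proof}

\section{Conclusion}
Perfect $B[0,6](q)$ sets are governed by the three subgroups $\langle12/5,9\rangle$, $\langle10/3,25\rangle$ and $\langle12/5,8\rangle$, which gives a short proof of the corrected criterion of \cite{ycfg}. For cyclic bursts, one packing lemma covers all pairs with $k_1+k_2\le4$, and every pair when $b$ is large. We have not decided whether Theorem~\ref{thm:burst} holds for all $k_1$, $k_2$ and all $b\ge2$.

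\end{document}
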